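\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\arabic{enumi})}}

\newcommand{\caB}{\mathcal B}\newcommand{\caD}{\mathcal D}
\newcommand{\caF}{\mathcal F}\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}\newcommand{\caO}{\mathcal O}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}
\newcommand{\frh}{\mathfrak h}\newcommand{\frB}{\mathfrak B}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}\renewcommand{\d}{\mathrm d}
\newcommand{\res}{\mathrm R}\newcommand{\ren}{\mathrm{ren}}
\newcommand{\off}{\mathrm{off}}\newcommand{\rw}{\mathrm{rw}}
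\newcommand{\Egs}{E_{\mathrm{gs}}}\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Gs}{\Gamma_{\mathrm s}}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{sp}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Uniform Extended Weak Coupling Limit\\
for Pauli-Fierz Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

{\footnotesize\noindent{\bf Abstract:}
We consider an atom with finitely many levels, coupled with strength $\la$ to a
massless Bose field at zero temperature by an interaction of dipole type. It is
known that, as $\la\to0$, the rescaled evolution of the atom and the field
converges strongly, at times of order $\la^{-2}$, to a quantum Langevin dynamics.
We prove that under the Fermi Golden Rule condition the two evolutions differ by
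at most $C\la E$ in operator norm on the states of energy at most $E$, for all
times. There is no restriction on the number or the wave functions of the photons.
The same bound holds for the M{\o}ller operators and for the full many-photon
scattering operator. The bound is sharp in both $\la$ and $E$.\par}

\vspace{15pt}

\section{Introduction}

\subsection{Weak coupling limit}

An excited atom coupled to a field with a small strength $\la$ decays in a time of
order $\la^{-2}$. Van Hove \cite{VH} proposed to look for a Markovian description
on this time scale, and Davies \cite{Da} proved that the dynamics reduced to the
atom converges to a semigroup. This is the reduced weak coupling limit.

Quantum optics relies on much more. In the input-output theory of Gardiner and
Collett \cite{GC}, the joint evolution of the atom and the field is replaced by the
solution of a quantum Langevin equation \cite{HP}. This equation is then used for
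arbitrary incoming light and for infinite times, in order to compute the state of
the outgoing light, see e.g.\ \cite{SCC}.

The first derivation of a Langevin equation from a weakly coupled Hamiltonian is
due to Accardi, Frigerio and Lu \cite{AFL}, who obtained convergence of matrix
elements. Derezi\'nski and De Roeck introduced the name ``extended weak coupling
limit'' and proved strong convergence, first for Friedrichs Hamiltonians \cite{DD1}
and then for Pauli-Fierz operators \cite{DD2}. Related theorems are given in
\cite{Go,BGGN}, and \cite{DJP} contains a recent review. In all these results the
rescaled time stays bounded and the rescaled initial vector is fixed. They give no
rate, and they do not determine the scattering operator.

Longer times have been reached in other ways. At positive temperature, Merkli showed
that the Davies approximation holds uniformly in time \cite{Me1}, and obtained a
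similar statement for expectation values of certain observables of the whole system
\cite{Me2}. At zero temperature, asymptotic completeness of the massless spin-boson
model was proved in \cite{DGK,FS}, building on \cite{DK}. These proofs do not
evaluate the scattering operator. Its leading term between fixed one-photon states
was found in \cite{BDH}. Error bounds for the rotating wave approximation on finite
time intervals are known for a single mode \cite{BFHL} and for massive fields
\cite{BLP}.

\subsection{Uniform weak coupling limit for Pauli-Fierz Hamiltonians}

The aim of this paper is to justify the Langevin dynamics in the form in which it is
used. Let
\[
H_\la=H_0+\la\big(a^*(V)+a(V)\big),\qquad H_0=K+\Hf,
\]
where $K$ is a matrix and $\Hf$ is the energy of a massless field. Let $\Egs$ be the
ground state energy of $H_\la$. As in \cite{DD1,DD2}, one associates with $H_\la$ a
Langevin generator $Z$, a renormalizing operator $Z_\ren$ and a scaling operator
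$J_\la$, which here is an isometry. Our main result is the inequality
\begin{equation}\label{intro}
\sup_{t\in\bbR}\Big\|\Big(J_\la\e^{-\i t(H_\la-\Egs)}
-\e^{-\i t(Z_\ren+\la^2Z)}J_\la\Big)1(H_0\le E)\Big\|\le C\la E,
\qquad E\ge1.
\end{equation}
The initial vector may depend on $\la$ in any way. It may contain photons that are
entangled, that arrive arbitrarily late or that are far from resonance, and any
number of soft photons. The same bound follows for the M{\o}ller and scattering
operators. We also give a three-level atom for which the left-hand side of
\eqref{intro} is at least $c\min(1,\la E)$. Thus $E=o(\la^{-1})$ is, in general,
the exact range of energies in which the Langevin dynamics is valid in norm.

The proof has two parts. First we construct a unitary operator that maps the free
ground state exactly onto the interacting one. After this transformation, the
difference between $H_\la-\Egs$ and a rotating wave Hamiltonian is a sum of terms
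that both create and annihilate an excitation. Then we show that such terms are
smooth in the sense of Kato \cite{Ka}. The reason is that an excited atom loses
energy at the rate $\la^2$, so it cannot stay excited for a total time much longer
than $\la^{-2}E$.

Dressing transformations of this kind were introduced, as formal power series, by
Friedrichs \cite{Fr} and Faddeev \cite{Fa}. Since we consider all times, no finite
order suffices, and the main difficulty is to make the construction converge for
massless bosons. We use Wick monomials whose coefficients depend on $\Hf$, an idea
from \cite{BFS}, and an induction on the infrared cutoff in the manner of
\cite{BFP}. The two successive similarities in Section \ref{sec:dress} are modelled
on the extended coupled cluster method \cite{Ar}.

Our hypotheses are in some respects narrower than those of the papers above. We do
not treat thermal reservoirs, which are allowed in \cite{DD2}, and we assume the
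infrared behaviour of the electric dipole coupling, which is more regular than what
is needed in \cite{DGK}.

\subsection{The case of a two-level atom}

Let $K=\om\sigma_+\sigma_-$ on $\bbC^2$, let the photon be described by its
frequency $x>0$, and let
\[
H_\la=K+\Hf+\la(\sigma_++\sigma_-)\big(a^*(g)+a(g)\big).
\]
Here $g(x)$ is $x^{3/2}$ times a real smooth cutoff function, and $g(\om)\ne0$. The
operator $J_\la$ expresses the frequencies close to $\om$ through the detuning
$y=\la^{-2}(x-\om)$. Formally,
\[
Z=(\Re\gamma)\,\sigma_+\sigma_-+\int_\bbR y\,a^*(y)a(y)\d y
+g(\om)\int_\bbR\big(\sigma_-a^*(y)+\sigma_+a(y)\big)\d y,
\]
\[
\gamma:=\int\frac{g(x)^2}{x+\om}\d x-\mathrm P\!\int\frac{g(x)^2}{x-\om}\d x
-\i\pi g(\om)^2.
\]
This is the standard solvable model of an atom in a waveguide. Its scattering
operator conserves the number of photons, and on one photon it multiplies by
$(y-\bar\gamma)/(y-\gamma)$. Our results say that it differs from the scattering
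operator of $H_\la$ by $O(\la E)$. In particular, up to this error, all scattering
processes of $H_\la$ with total energy at most $E$ are determined by $\om$ and the
single complex number $\gamma$.

\subsection{Notation}

We write $\Gs(\cdot)$ for the bosonic Fock space, $\Omega$ for the vacuum, and
$\Gamma$, $\d\Gamma$ for the second quantizations. Scalar products are antilinear in
the first argument, and $a^\#$ stands for $a$ or $a^*$. If
$V=\sum_\alpha M_\alpha\otimes|g_\alpha\rangle$ with matrices $M_\alpha$, then
\[
a^*(V):=\sum_\alpha M_\alpha\otimes a^*(g_\alpha),\qquad
a(V):=\sum_\alpha M^*_\alpha\otimes a(g_\alpha),\qquad \Phi(V):=a^*(V)+a(V).
\]
Tensor factors $1$ are omitted. Spectral projections are written as $1(H\le E)$, and
$\Re M:=\frac12(M+M^*)$. The letters $C,c$ denote positive constants that depend
only on the model and may change from line to line.

\section{Langevin dynamics}\label{sec:Lang}

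Let $\caK$ be a Hilbert space with $2\le\dim\caK<\infty$. Let $K\ge0$ be an operator
on $\caK$ whose kernel is spanned by a unit vector $u_0$. We put
$P:=|u_0\rangle\langle u_0|$ and $Q:=1-P$, and denote by $1_e$ the eigenprojections
of $K$. Let
\[
\caF:=\{e-e'\ :\ e,e'\in\spec K,\ e>e'\}
\]
be the set of positive Bohr frequencies. Fix $0<d\le\frac12\min\caF$ so small that
the intervals $I_\om:=(\om-d,\om+d)$, $\om\in\caF$, are disjoint. Let $I_\off$ be
the complement of their union in $\bbR_+$.

The Langevin dynamics is determined by a separable Hilbert space $\frh$, a
self-adjoint $\Delta\in\caB(\caK)$ and operators
$\nu_\om\in\caB(\caK,\caK\otimes\frh)$, $\om\in\caF$, such that
\begin{equation}\label{data}
[K,\Delta]=0,\qquad\Delta u_0=0,\qquad K\nu_\om=\nu_\om(K-\om).
\end{equation}
We say that the Fermi Golden Rule condition holds if
\begin{equation}\label{FGR}
\nu^*\nu:=\sum_{\om\in\caF}\nu_\om^*\nu_\om\ \ge\ cQ.
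\end{equation}
Set
\[
\caZ_\res:=\Big(\bigoplus_{\om\in\caF}L^2(\bbR,\frh)\Big)\oplus L^2(I_\off,\frh),
\qquad\caZ:=\caK\otimes\Gs(\caZ_\res).
\]
The variable in $\bbR$ is called $y$ and the variable in $I_\off$ is called $x$.
Define
\[
Z_\res:=\big(\oplus_\om\,y\big)\oplus0,\qquad
Z_\ren:=K+\d\Gamma\big((\oplus_\om\,\om)\oplus x\big).
\]
Fix a real even $h\in C_{\rm c}^\infty((-1,1))$ with $h(0)=1$. For $k>0$ put
\[
Z_k:=\Delta+\d\Gamma(Z_\res)+\Phi\big((\oplus_\om\,h(y/k)\nu_\om)\oplus0\big).
\]
All three terms commute with $Z_\ren$, and the last one is bounded on
$\Ran1(Z_\ren\le E)$. Hence $Z_k$ defines a self-adjoint operator.

\begin{theorem}\label{thm:Z}
\begin{enumerate}
\item As $k\to\infty$, $\e^{-\i tZ_k}$ converges strongly to a strongly continuous
unitary group $\e^{-\i tZ}$, which commutes with $Z_\ren$. For $E\ge1$,
\begin{equation}\label{cutoff}
\big\|(\e^{-\i tZ_k}-\e^{-\i tZ})1(Z_\ren\le E)\big\|\le Ck^{-1/2}E(1+|t|).
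\end{equation}
\item Assume \eqref{FGR}. Then \eqref{cutoff} holds without the factor $1+|t|$. The
limits
\[
W^\pm\varphi:=\lim_{t\to\pm\infty}\e^{\i tZ}
\big(u_0\otimes\e^{-\i t\d\Gamma(Z_\res)}\varphi\big)
\]
exist and define unitary operators from $\Gs(\caZ_\res)$ onto $\caZ$.
\end{enumerate}
\end{theorem}

We call $S:=W^{+*}W^-$ the Langevin scattering operator.

\begin{remark}
The existence of the strong limit in (1) is known. By scaling, $k^{-1}(Z_k-\Delta)$
is a fixed Pauli-Fierz operator with the coupling constant $k^{-1/2}$. The main
theorem of \cite{DD2} therefore identifies $\e^{-\i tZ}$ with the
Hudson-Parthasarathy dynamics that has the Hamiltonian $\Delta$ and the noise
coefficients $\sqrt{2\pi}\,\nu_\om$. It is a unitary dilation of the semigroup
$\e^{-\i t(\Delta-\i\pi\nu^*\nu)}$. The modes in $I_\off$ are decoupled. We will not
use this identification in the proofs.
\end{remark}

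\section{Weak coupling limit}

\subsection{Notation and Assumptions}

Let $\caH_\res:=L^2(\bbR_+,\frh)$, with the variable $x$, and let
$\caH:=\caK\otimes\Gs(\caH_\res)$. Put $\Hf:=\d\Gamma(x)$ and $H_0:=K+\Hf$. Let
$V\in\caB(\caK,\caK\otimes\caH_\res)$ be given by $(Vu)(x)=v(x)u$, where
$v(x)\in\caB(\caK,\caK\otimes\frh)$. We consider
\[
H_\la:=H_0+\la\Phi(V)+\la^2K_2,\qquad0<\la\le1,
\]
where $K_2$ is a self-adjoint operator on $\caK$, possibly zero. We use the
following assumptions.

\medskip\noindent{\bf A1}: \emph{$\caK$ and $K$ are as in Section \ref{sec:Lang}.
In particular, the lowest eigenvalue of $K$ is simple.}

\medskip\noindent{\bf A2}: \emph{The function $v$ is Lipschitz continuous, has
bounded support, is of class $C^2$ near $\caF$, and satisfies
$\|v(x)\|\le Cx^{3/2}$.}

\medskip\noindent{\bf A3}: \emph{Condition \eqref{FGR} holds for the operators}
\begin{equation}\label{nu}
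\nu_\om:=\sum_{e-e'=\om}1_{e'}v(\om)1_e.
\end{equation}

The electric dipole coupling in three dimensions with a smooth ultraviolet cutoff,
written in polar coordinates, satisfies {\bf A2}. Assumption {\bf A3} says that every
excited state can decay by emitting one photon. Excited levels and Bohr frequencies
may be degenerate.

The operator $H_\la$ is self-adjoint on $\Dom H_0$ and bounded from below. We write
\[
\Egs:=\inf\spec H_\la,\qquad H:=H_\la-\Egs,\qquad\Psi_0:=u_0\otimes\Omega.
\]

\subsection{Asymptotic space and dynamics}

With $\mathrm P$ denoting the principal value, set
\begin{equation}\label{Delta}
\tilde\Delta:=\sum_{e}1_e\Big(K_2-\sum_{e'}\mathrm P\!\int
\frac{v^*(x)1_{e'}v(x)}{x+e'-e}\d x\Big)1_e,\qquad
E_2:=\langle u_0|\tilde\Delta u_0\rangle,\qquad\Delta:=\tilde\Delta-E_2.
\end{equation}
The operators \eqref{nu} and \eqref{Delta} satisfy \eqref{data}. From now on $\caZ$,
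$Z_\ren$, $Z$, $W^\pm$ and $S$ are the objects of Section \ref{sec:Lang} built from
these data. They do not depend on $\la$.

\subsection{Scaling}

Define the isometry $j_\la:\caH_\res\to\caZ_\res$ by
\[
(j_\la f)_\om(y):=\la\,(1_{I_\om}f)(\om+\la^2y),\qquad
(j_\la f)_\off:=1_{I_\off}f,
\]
and put $J_\la:=1\otimes\Gamma(j_\la):\caH\to\caZ$. Then
$J_\la H_0=(Z_\ren+\la^2\d\Gamma(Z_\res))J_\la$. This is the scaling of
\cite{DD1,DD2}, except that we keep the modes in $I_\off$. As a result $J_\la$ is an
isometry, and no physical state is lost.

\subsection{M{\o}ller operators}

By a \emph{creation polynomial} we mean a polynomial $p$ in operators $a^*(f)$, where
each $f$ is smooth, has compact support and vanishes near $0$ and near the endpoints
of the intervals $I_\om$. We write $p_t:=\e^{-\i t\Hf}p\,\e^{\i t\Hf}$. For small
$\la$ the operator $H$ has a unique normalized ground state $\Psi$ with
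$\langle\Psi_0|\Psi\rangle>0$, and
\begin{equation}\label{Moller}
W_\la^\pm\,p\Omega:=\lim_{t\to\pm\infty}\e^{\i tH}p_t\Psi
\end{equation}
extends to an isometry $\Gs(\caH_\res)\to\caH$ that intertwines $\Hf$ and $H$. These
facts are standard, and are recalled in Sections \ref{sec:gs} and \ref{sec:scat}. The
physical scattering operator is $S_\la:=W_\la^{+*}W_\la^-$.

\subsection{Main results}

\begin{theorem}[Uniform extended weak coupling limit]\label{thm:dyn}
Assume {\bf A1, A2}. For $0<\la\le1$, $E\ge1$ and $t\in\bbR$ set
\[
\delta_\la(E,t):=\Big\|\Big(J_\la\e^{-\i t(H_\la-\Egs)}
-\e^{-\i t(Z_\ren+\la^2Z)}J_\la\Big)1(H_0\le E)\Big\|.
\]
\begin{enumerate}
\item We have $\delta_\la(E,t)\le C\la E(1+\la^2|t|)$.
\item If also {\bf A3} holds, then $\sup_{t\in\bbR}\delta_\la(E,t)\le C\la E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Weak coupling limit of scattering theory]\label{thm:scat}
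Assume {\bf A1, A2, A3}. For small $\la$ and all $E\ge1$,
\begin{align}
\big\|\big(J_\la W_\la^\pm-W^\pm\Gamma(j_\la)\big)1(\Hf\le E)\big\|&\le C\la E,
\label{Wbound}\\
\big\|\big(\Gamma(j_\la)S_\la-S\,\Gamma(j_\la)\big)1(\Hf\le E)\big\|&\le C\la E.
\label{Sbound}
\end{align}
Moreover, $\Ran1(H\le c/\la)\subset\Ran W_\la^\pm$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
There is a model with $\dim\caK=3$ and $K_2=0$, satisfying {\bf A1, A2, A3}, with the
following property. For small $\la$ and all $E\ge2$, both $\sup_t\delta_\la(E,t)$ and
the left-hand side of \eqref{Sbound} are at least $c\min(1,\la E)$.
\end{theorem}

\begin{remark}
Note that $J_\la J_\la^*\to1$ strongly, and that $J_\la^*$ maps $\Ran1(Z_\ren\le E)$
into $\Ran1(H_0\le2E)$. Hence Theorem \ref{thm:dyn}(2) implies that, for every
$\psi\in\caZ$,
\[
\lim_{\la\downarrow0}\ \sup_{t\in\bbR}\big\|\e^{\i\la^{-2}tZ_\ren}J_\la
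\e^{-\i\la^{-2}t(H_\la-\Egs)}J_\la^*\psi-\e^{-\i tZ}\psi\big\|=0.
\]
This is the limit of \cite{DD1,DD2}, now uniform on the whole time axis.
\end{remark}

\begin{remark}
Assumption {\bf A3} cannot be omitted from Theorem \ref{thm:dyn}(2). Take a two-level
atom with $v=g\sigma_-$, where $g\ne0$ is supported in $(\om,\infty)$. Then
$\nu_\om=0$ and the excited level survives as an eigenvalue of $H_\la$. This
eigenvalue differs from its second order approximation, so the two evolutions
eventually get out of phase.
\end{remark}

\section{Proofs}

We assume {\bf A1, A2} throughout. Fix $\Lambda\ge1$ such that $[0,\Lambda]$ contains
the support of $v$ and all $I_\om$. Using matrix units, write
$v(x)=\sum_\alpha M_\alpha\otimes|g_\alpha(x)\rangle$. The constants below depend on
$v$ and $K_2$ only through $\Lambda$, $\|K_2\|$ and the bounds in {\bf A2} (and in
{\bf A3}, when it is assumed).

For $0<\kappa\le d$ we introduce the rotating wave Hamiltonian
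\[
A_\kappa:=H_0+\la\Phi(V_\kappa)+\la^2\Delta,\qquad
v_\kappa(x):=\sum_{\om\in\caF}h\Big(\frac{x-\om}\kappa\Big)\nu_\om.
\]
We abbreviate $A:=A_{d/2}$ and $V_\rw:=V_{d/2}$. Let $x_\ren$ be the function equal to
$\om$ on $I_\om$ and to $x$ on $I_\off$. Put
\[
H_\ren:=K+\d\Gamma(x_\ren),\qquad\Pi_E:=1(H_\ren\le E).
\]
Then $A_\kappa\Psi_0=0$, $H_\ren$ commutes with $H_0$ and $A_\kappa$, and
$\frac12H_0\le H_\ren\le2H_0$. The upper bounds in our theorems will follow from the
next statement, whose proof takes up Sections \ref{sec:ff}--\ref{sec:comp}.

\begin{proposition}\label{prop:comp}
For $E\ge1$ we have $\|(\e^{-\i tH}-\e^{-\i tA})\Pi_E\|\le C\la E(1+\la^2|t|)$. Under
{\bf A3}, the factor $1+\la^2|t|$ can be omitted.
\end{proposition}

\subsection{Form factors}\label{sec:ff}

Let $\frB$ be the Banach space of functions $f:\bbR\to\frh$, supported in
$[0,\Lambda]$, such that $f(x)=\int\e^{\i tx}\check f(t)\d t$ and
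\[
\|f\|_*:=\int\|\check f(t)\|\d t+\sup_{x>0}x^{-1/2}\|f(x)\|<\infty.
\]
The $L^2$ norms satisfy $\|f\|+\|x^{-1/2}f\|\le C\|f\|_*$. We also write
\[
|f|_n:=\|f\|_*+\sqrt n\,\|x^{-1/2}f\|.
\]

\begin{lemma}\label{lem:ff}
\begin{enumerate}
\item Multiplication by $\e^{-\zeta x}$, $\Re\zeta\ge0$, is a contraction on $\frB$.
Multiplication by $m\in C^1([0,\Lambda])$ has norm at most $C\|m\|_{C^1}$.
\item For $f,f'\in\frB$,
\[
\int_\bbR|\langle f|\e^{-\i tx}f'\rangle|\d t\le2\pi\|f\|_*\|f'\|_*,\qquad
\int_\bbR\|a(\e^{\i tx}f)\xi\|^2\d t\le2\pi\|f\|_*^2\|\Hf^{1/2}\xi\|^2.
\]
\item Let $g$ be Lipschitz, supported in $[0,\Lambda]$ and $O(x^{3/2})$. Then
$g/x\in\frB$, and for $\tau\ge0$
\[
\|\e^{-\tau x}g\|_*\le C(1+\tau)^{-1},\qquad
\|x^{-1/2}\e^{-\tau x}g\|\le C(1+\tau)^{-3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $\|\check f\|_{L^1}\le C\|f\|^{1/2}\|\partial_xf\|^{1/2}$.
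Applied to an extension of $m$, it gives the second part of (1). The first part holds
because $\e^{-\beta|x|+\i sx}$ is the Fourier transform of a probability measure.

The first integrand in (2) is bounded by a convolution of $\|\check f\|$ and
$\|\check f'\|$. The second integral equals
$2\pi\int\|\langle f(x)|a(x)\rangle\xi\|^2\d x$ by the Plancherel theorem, and
$\|f(x)\|^2\le\|f\|_*^2\,x$.

In (3), the $L^2$ norms of $\e^{-\tau x}g$ and of its derivative are $O(\tau^{-2})$
and $O(\tau^{-1/2})$. For a smooth dyadic piece of $g/x$ located at $x\sim\sigma$ they
are $O(\sigma)$ and $O(\sigma^{-1/2})$. The resulting $L^1$ norms are
$O(\tau^{-5/4})$ and $O(\sigma^{1/4})$, and the latter is summable. The remaining
bounds are immediate.
\end{proof}

The operators that will turn out to be smooth in the sense of Kato are those in
\[
\caD:=\{\la Q\}\cup\{a(f)\ :\ \|f\|_*\le1\}.
\]
Each $D\in\caD$ satisfies $\|D\xi\|\le C\|H_0^{1/2}\xi\|$ and preserves $\Ran\Pi_E$,
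and $D^*$ maps $\Ran\Pi_E$ into $\Ran\Pi_{E+2\Lambda}$.

\subsection{The ground state}\label{sec:gs}

We denote by $\Psi^{(n)}$ the $n$-photon component of $\Psi$.

\begin{lemma}\label{lem:gs}
Let $\la$ be small.
\begin{enumerate}
\item $\Egs$ is a simple eigenvalue of $H_\la$, and
\[
\Psi=\Psi_0+O(\la),\qquad\Psi^{(0)}=\Psi_0+O(\la^2),\qquad\Egs=\la^2E_2+O(\la^3).
\]
\item If $M\in\caB(\caK)$ and $M':=M-\langle\Psi|M\Psi\rangle$, then
$\|\e^{-\tau H}M'\Psi\|\le C\|M\|(1+\tau)^{-1/3}$.
\item For each $n\ge1$ there are a measure $\mu$ and measurable families $u\in\caK$,
$f_1,\dots,f_n\in\frB$ such that
\[
\Psi^{(n)}=\int u\otimes a^*(f_1)\cdots a^*(f_n)\Omega\ \d\mu,\qquad
\int\|u\|\prod_{j=1}^n|f_j|_n\ \d\mu\le(C\la)^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_{(\sigma)}$ be the operator $H_\la$ with the modes $x<\sigma$ removed from
the Hilbert space, and let $E_{(\sigma)}$ be the bottom of its spectrum. Since
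$\int_0^\sigma\|v(x)\|^2x^{-1}\d x\le C\sigma^3$, for $0\le\sigma'<\sigma$ we have
\begin{equation}\label{IR}
H_{(\sigma')}\ge H_{(\sigma)}+\tfrac12\d\Gamma(x1_{[\sigma',\sigma)})-C\la^2\sigma^3,
\qquad E_{(\sigma')}\le E_{(\sigma)}.
\end{equation}
Let $\sigma_0$ be the minimum of $1$ and the first positive eigenvalue of $K$. We claim
that for $\sigma=2^{-n}\sigma_0$, $n\ge0$, there is a rank one projection $P_\sigma$
such that
\[
H_{(\sigma)}-E_{(\sigma)}\ge\tfrac\sigma4(1-P_\sigma).
\]
For $n=0$ this follows from the min-max principle, because
$H_{(\sigma_0)}\ge\frac{\sigma_0}2(1-|\Psi_0\rangle\langle\Psi_0|)-C\la^2$ and
$E_{(\sigma_0)}\le C\la^2$. These bounds also give
$P_{\sigma_0}=|\Psi_0\rangle\langle\Psi_0|+O(\la)$. If the claim holds for $\sigma$,
then by \eqref{IR}
\[
H_{(\sigma/2)}-E_{(\sigma/2)}\ge
\tfrac\sigma4\big(1-P_\sigma\otimes|\Omega\rangle\langle\Omega|\big)-C\la^2\sigma^3.
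\]
This gives the claim for $\sigma/2$, together with
$\|P_{\sigma/2}-P_\sigma\otimes|\Omega\rangle\langle\Omega|\,\|\le C\la\sigma$.

Thus $P_\sigma\otimes|\Omega\rangle\langle\Omega|$ converges in norm on $\caH$ to a
projection $|\Psi\rangle\langle\Psi|$ with $\Psi=\Psi_0+O(\la)$. Since
$E_{(\sigma)}\to\Egs$, the vector $\Psi$ is a ground state. Taking $\sigma'=0$ in
\eqref{IR} we get
\begin{equation}\label{IR2}
H\ge\tfrac\sigma4(1-P_\sigma\otimes1)-C\sigma^3.
\end{equation}
As $P_\sigma\otimes1\to|\Psi\rangle\langle\Psi|$ strongly, the ground state is unique.

Normalization gives $\langle\Psi_0|\Psi\rangle=1+O(\la^2)$. The vacuum component of the
eigenvalue equation gives $K\Psi^{(0)}=O(\la^2)$. Hence
$\Psi^{(0)}=\Psi_0+O(\la^2)$. Finally, with $\Psi_1:=a^*((K+x)^{-1}V)\Psi_0$ we have
\[
H_\la(\Psi_0-\la\Psi_1)=\la^2\big(K_2\Psi_0-\Phi(V)\Psi_1\big)+O(\la^3),
\]
and the scalar product with $\Psi$ yields the expansion of $\Egs$.

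(2) Let $\|M\|=1$ and $0<s\le1$. Choose $\sigma$ comparable to $s^{1/3}$. By
\eqref{IR2}, $\|(1-P_\sigma\otimes1)1(H\le s)\|\le Cs^{1/3}$. Now $P_\sigma MP_\sigma$
is a multiple of $P_\sigma$. Hence the compression of $M$ to $\Ran1(H\le s)$ is within
$Cs^{1/3}$ of a scalar, which can be taken to be $\langle\Psi|M\Psi\rangle$. So
$\|1(H\le s)M'\Psi\|\le Cs^{1/3}$, and (2) follows from the spectral theorem.

(3) Put $g:=\sum_\alpha\langle\Psi|M_\alpha\Psi\rangle g_\alpha$,
$v':=\sum_\alpha M'_\alpha\otimes|g_\alpha\rangle$ and
$\tilde a(x):=a(x)+\la g(x)/x$. Then $\tilde a(x)H=(H+x)\tilde a(x)+\la v'(x)$, so the
usual pull-through formula takes the form
\[
\tilde a(x_1)\cdots\tilde a(x_m)\Psi=-\la(H+x_1+\dots+x_m)^{-1}
\sum_{j=1}^mv'(x_j)\prod_{i\ne j}\tilde a(x_i)\Psi.
\]
We iterate it and write each resolvent as a Laplace transform. The kernel of
$\Psi^{(n)}$ is the vacuum component of $(n!)^{-1/2}a(x_1)\cdots a(x_n)\Psi$. Inserting
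$a=\tilde a-\la g/x$, we obtain
\[
\Psi^{(n)}=\sum_{m=0}^n\frac{(-\la)^n}{(n-m)!}\sum_{\alpha_1,\dots,\alpha_m}\
\int\limits_{0<\tau_1<\dots<\tau_m}
u_{\alpha,\tau}\otimes a^*(g/x)^{n-m}\prod_{j=1}^ma^*(\e^{-\tau_jx}g_{\alpha_j})\,
\Omega\ \d\tau,
\]
where $u_{\alpha,\tau}\otimes\Omega$ is the vacuum component of
\[
\e^{-\tau_1H}M'_{\alpha_1}\e^{-(\tau_2-\tau_1)H}M'_{\alpha_2}\cdots
\e^{-(\tau_m-\tau_{m-1})H}M'_{\alpha_m}\Psi.
\]
By (2), $\|u_{\alpha,\tau}\|\le C^m(1+\tau_m-\tau_{m-1})^{-1/3}$ for $m\ge1$, where
$\tau_0:=0$. By Lemma \ref{lem:ff}, $|g/x|_n^{n-m}/(n-m)!\le\e^{C\sqrt n}$ and
\[
|\e^{-\tau x}g_\alpha|_n\le C\rho(\tau),\qquad
\rho(\tau):=(1+\tau)^{-1}+\sqrt n\,(1+\tau)^{-3/2}.
\]
The integral of $\rho(\tau_m)(1+\tau_m-\tau_{m-1})^{-1/3}$ over $\tau_m>\tau_{m-1}$ is at
most $C\sqrt n(1+\tau_{m-1})^{-1/3}$. If $m\ge2$, in the remaining integrals we substitute
$s_j:=\int_0^{\tau_j}\rho\le\log(1+\tau_j)+2\sqrt n$. They are then bounded by
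\[
C\sqrt n\,\e^{\sqrt n}\int_{0<s_1<\dots<s_{m-1}}\e^{-s_{m-1}/3}\d s
=C\sqrt n\,\e^{\sqrt n}\,3^{m-1}.
\]
Summation over $\alpha$ and $m$ gives the bound $(C\la)^n$.
\end{proof}

\subsection{A Wick calculus}\label{sec:wick}

In this subsection and the next, $L\ge4\Lambda$ is an energy scale and $\la^2L$ is
sufficiently small. Constants do not depend on $\la$ or $L$. We work with
operator-valued functions of a parameter $r\ge0$, which enters through $H_r:=\Hf+r$.
One should think of $r$ as the energy of photons far from the atom.

A \emph{letter} is a function
\[
b=\e^{-\beta H_r/L}a^\#(f)\,\e^{-\beta H_r/L},\qquad\beta>0,\quad f\in\frB.
\]
Its \emph{cost} is $|b|:=\|f\|_*+\beta^{-1/2}\|x^{-1/2}f\|$. The inequality
$\|a(f)\xi\|\le\|x^{-1/2}f\|\,\|\Hf^{1/2}\xi\|$ gives
\begin{equation}\label{letter}
\|b\|\le\sqrt L\,|b|.
\end{equation}
A \emph{word} of length $n\ge0$ is a product
\[
M\,\e^{-\zeta_0H_r}b_1\e^{-\zeta_1H_r}\cdots b_n\e^{-\zeta_nH_r},\qquad
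M\in\caB(\caK),\quad\Re\zeta_j\ge0.
\]
Its cost is $\|M\|\prod|b_j|$. It is \emph{normal} if all its creation operators stand to
the left of all its annihilation operators. A \emph{sum of words} is a series of
integrals of measurable families of words.

For $k=0,1,2,3$ we write $Y\in\caO(\la^k)$ if $Y$ is a sum of words in which, for every
$n$, the words of length $n$ have total cost at most $C^{n+1}\la^{\max(n,k)}$. Put
$\vartheta:=\e^{-H_r/L}$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $Y\in\caO(\la^k)$, then $\|Y(r)\|\le C(\la\sqrt L)^k$ and $Y^*\in\caO(\la^k)$.
Moreover, $\caO(\la^k)\caO(\la^l)\subset\caO(\la^{\min(k+l,3)})$. If $Y\in\caO(\la)$ and
$(c_m)$ is a bounded sequence, then $\sum_{m\ge k}c_mY^m\in\caO(\la^k)$.
\item If $Y\in\caO(\la^k)$, then $[H_0,Y]\in\caO(\la^k)$, and $Y\vartheta=\vartheta Y'$
for some $Y'\in\caO(\la^k)$.
\item $a^\#(f_1)\cdots a^\#(f_n)\vartheta$ is a word of cost at most $C^n\prod|f_j|_n$.
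For a fixed $\chi\in C_{\rm c}^\infty(\bbR)$, both $\chi(H_r/L)$ and
$\vartheta^{-1}\chi(H_r/L)$ are sums of words of length $0$ with total cost at most $C$.
\item Every $Y\in\caO(\la^k)$ can be rewritten as a sum of normal words obeying bounds of
the same form. In this rewriting the matrices $M$ are only multiplied by scalars, and
normal words are left unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The norm bound follows from \eqref{letter}, and the statements on adjoints and
products are clear. If $Y\in\caO(\la)$, the words of length $n$ in $Y^m$ have total cost
at most $(2C)^{n+m}\la^{\max(n,m)}$. This can be summed over $m\ge k$.

(2) We use Lemma \ref{lem:ff}(1) and the relations
\begin{equation}\label{pull}
[\Hf,a^*(f)]=a^*(xf),\qquad\e^{-\zeta H_r}a^*(f)=a^*(\e^{-\zeta x}f)\e^{-\zeta H_r},
\end{equation}
together with their adjoints. Both operations multiply the cost of a word of length $n$
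by at most $C^{n+1}$.

(3) By \eqref{pull}, the first operator is a product of $n$ letters with $\beta=1/(2n)$
and form factors $\e^{\pm(2j-1)\beta x/L}f_j$. The second statement follows by Fourier
transformation.

(4) Write a word as $Mw$, where
$w=\e^{-z_0H_r}a^\#(f_1)\e^{-z_1H_r}\cdots a^\#(f_n)\e^{-z_nH_r}$. For
$X\subset\{1,\dots,n\}$, let $w_X$ be obtained from $w$ by replacing $a^\#(f_j)$ with $1$
for all $j\notin X$. Wick's theorem and \eqref{pull} give
\[
w=\sum_X\langle\Omega|w_{X^{\rm c}}(0)\Omega\rangle\ {:}w_X{:}\ .
\]
Here ${:}w_X{:}$ is obtained by moving the creation operators to the left end and the
annihilation operators to the right end by means of \eqref{pull}, ignoring their mutual
commutators.

Let $w^+$ be obtained from $w_X$ by deleting the annihilation operators, halving all
$z_i$, and multiplying each remaining $f_j$ by $\e^{-(z_0+\dots+z_{j-1})x/2}$. Let $w^-$
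be obtained by deleting the creation operators, halving all $z_i$, and multiplying each
remaining $f_j$ by $\e^{-(\bar z_j+\dots+\bar z_n)x/2}$. Then ${:}w_X{:}=w^+w^-$. This is
a normal word in which every $\beta$ has been halved, so its cost is at most
$\prod_{j\in X}\sqrt2\,|b_j|$.

In the vacuum expectation value there are never more than $n$ photons. Using either this
fact or \eqref{letter}, we bound it by
$\prod_{j\notin X}\big(C\min(n,L)^{1/2}|b_j|\big)$. Fix $p$ and let $q:=\max(p,k)$. The
normal words of length $p$ that arise from $Y$ have total cost at most
\[
\sum_{n\ge p}C^{n+1}\la^{\max(n,k)}\min(n,L)^{(n-p)/2}
\le\la^q\sum_{n\ge p}C^{n+1}(n+1)^{k/2}(\la\sqrt L)^{\max(n-q,0)}.
\]
For small $\la^2L$ this is at most $C^{p+1}\la^q$, with a new $C$.
\end{proof}

We split each matrix $M$ in a normal word into its four blocks with respect to $P$ and
$Q$. A normal word is then called \emph{left active} if it contains a creation operator
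or $M=QM$. It is called \emph{right active} if it contains an annihilation operator or
$M=MQ$. Accordingly, a sum of normal words decomposes as
\[
Y=Y^{11}+Y^{10}+Y^{01}+Y^{00},
\]
where the first index is $1$ for left active words and the second is $1$ for right active
words. Right active words annihilate $\Psi_0$.

\begin{lemma}\label{lem:van}
Suppose that $Y(r)\Psi_0=Y(r)^*\Psi_0=0$ for $0\le r\le r_0$. Then $Y(0)=Y^{11}(0)$ on
$\Ran1(\Hf\le r_0)$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the sum of the words of length $n$ in $Y^{10}+Y^{00}$. Each of them has the
form $MP\,a^*(f_1)\cdots a^*(f_n)\e^{-\zeta H_r}$. The vector $\xi_n(r):=Y_n(r)\Psi_0$ is
the $n$-photon component of $Y(r)\Psi_0$, so it vanishes for $r\le r_0$. For an $m$-photon
wave function $\varphi$, the vector $Y_n(0)(u_0\otimes\varphi)$ is a multiple of the
symmetrization of
\[
\xi_n(x_1'+\dots+x_m')(x_1,\dots,x_n)\otimes\varphi(x_1',\dots,x_m').
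\]
Hence $Y_n(0)1(\Hf\le r_0)=0$. Since $Y^{00}=PY_0$, both $Y^{00}(0)$ and $Y^{10}(0)$
vanish on $\Ran1(\Hf\le r_0)$. The same argument for $Y^*$ gives
$1(\Hf\le r_0)Y^{01}(0)=0$. As $Y^{01}(0)$ contains no creation operators, it preserves
$\Ran1(\Hf\le r_0)$, and therefore vanishes there.
\end{proof}

\subsection{The dressing transformation}\label{sec:dress}

\begin{proposition}\label{prop:dress}
Let $L\ge4\Lambda$ and let $\la^2L$ be small. There is a unitary $U$ on $\caH$ with
$U\Dom H_0=\Dom H_0$ and $\|U-1\|+\|[H_0,U]\|\le C\la\sqrt L$, such that $R:=U^*HU-A$ has
the following form. There are a measure $\mu$ and measurable families $D,D'\in\caD$,
$w\in\caB(\caH)$ such that
\begin{equation}\label{factor}
\langle\psi|R\varphi\rangle=\int\langle D\psi|w\,D'\varphi\rangle\d\mu,\qquad
\int\|w\|\d\mu\le C\la,
\end{equation}
for all $\psi\in\Dom H_0$ and $\varphi\in\Ran1(\Hf\le L/4)$.
\end{proposition}

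\begin{proof}
\emph{Step 1: the lowest orders.} Define $F\in\caB(\caK,\caK\otimes\caH_\res)$ by
\[
Fu_0:=\la^{-1}\Psi^{(1)},\qquad
1_{e'}F(x)1_e:=-\frac{1_{e'}(v(x)-v_\rw(x))1_e}{x+e'-e}\quad\text{for }e>0.
\]
The matrix entries of $F$ are bounded in $\frB$, uniformly in $\la$. For $Fu_0$ this is
Lemma \ref{lem:gs}(3). For the other entries it follows from Lemma \ref{lem:ff}(3),
because when $e>e'$ the numerator is $C^2$ near $x=e-e'$ and vanishes at that point. Put
\[
\Xi_0:=a^*(F)-a(F),\qquad\tilde V:=V+(K+x)F-FK.
\]
Then
\begin{equation}\label{first}
[H_0,\Xi_0]=\Phi(\tilde V-V),\qquad\tilde V-V_\rw=\tilde VP.
\end{equation}
The operator $\frac12[\Phi(V+\tilde V),\Xi_0]$ is a finite sum of normally ordered
monomials of degree two, plus the matrix $\Re((V+\tilde V)^*F)$. Consider
\[
N:=Q\big(\Re((V+\tilde V)^*F)+K_2-E_2\big)Q.
\]
We have $\Re\big((v+v_\rw)^*1_{e'}(v-v_\rw)\big)=v^*1_{e'}v-v_\rw^*1_{e'}v_\rw$. The second
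term does not contribute to the principal value integral in $1_eN1_e$, since $h$ is even.
So \eqref{Delta} gives $\sum_e1_eN1_e=\Delta$. Consequently the matrix
$G:=-\sum_{e\ne e'}(e-e')^{-1}1_eN1_{e'}$ satisfies
\begin{equation}\label{second}
G=-G^*=QGQ,\qquad N+[K,G]=\Delta.
\end{equation}

\emph{Step 2: construction of $U$.} Choose a real $\chi\in C_{\rm c}^\infty((-1,2))$ equal
to $1$ on $[0,1]$. Put
\[
\chi_1:=\chi(H_r/L),\qquad\chi_2:=\chi(4H_r/L),\qquad\Xi:=\chi_1\Xi_0\chi_1,\qquad
r_0:=L-\Lambda.
\]
Write $\Psi^{(0)}=u'\otimes\Omega$. With the representations of Lemma \ref{lem:gs}(3),
define
\[
T:=|u'-u_0\rangle\langle u_0|\,\chi_1
+\sum_{n\ge2}\int|u\rangle\langle u_0|\,a^*(f_1)\cdots a^*(f_n)\chi_1\,\d\mu.
\]
By Lemmas \ref{lem:gs} and \ref{lem:calc}(3), $\la\Xi\in\caO(\la)$ and $T\in\caO(\la^2)$.
The function
\[
U_1:=1+\la\Xi+\la^2G+T
\]
satisfies $U_1(r)\Psi_0=\Psi$ for $r\le r_0$. Since $\Xi$ and $G$ are anti-self-adjoint,
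\[
B:=U_1^*U_1-1=T+T^*-\la^2\Xi^2+\caO(\la^3).
\]
Put $B$ in normal form. Then $B^{10}\in\caO(\la^2)$ and $B^{10}(r)^*\Psi_0=0$. For
$r\le r_0$ we have $\langle\Psi_0|B(r)\Psi_0\rangle=\|\Psi\|^2-1=0$, and hence
$B^{10}(r)\Psi_0=B(r)\Psi_0$. Set
\[
U_2:=U_1(1+B^{10*})^{-1},\qquad U:=U_2(U_2^*U_2)^{-1/2}.
\]
By Lemma \ref{lem:calc}(1), $U(r)$ is unitary and $U-1\in\caO(\la)$. For $r\le r_0$,
\[
U_2\Psi_0=\Psi,\qquad U_2^*U_2\Psi_0=(1+B^{10})^{-1}(1+B)\Psi_0=\Psi_0.
\]
Therefore
\begin{equation}\label{exact}
U(r)\Psi_0=\Psi,\qquad0\le r\le r_0.
\end{equation}
Expanding the power series, we find
\begin{equation}\label{Uexp}
U=1+\la\Xi+\tfrac12\la^2\Xi^2+\la^2G+X-X^*+\caO(\la^3),\qquad
X:=\tfrac12(T+B^{10})\in\caO(\la^2).
\end{equation}
All words of $X$ have $M=MP$. The operator in the proposition is $U(0)$. The bounds on
$U-1$ and $[H_0,U]$, and with them the invariance of $\Dom H_0$, follow from Lemma
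\ref{lem:calc}(1),(2).

\emph{Step 3: the transformed Hamiltonian.} Let
\[
R(r):=U(r)^*HU(r)-A
=U^*[H_0,U]+\la U^*\Phi(V)U+\la^2U^*K_2U-\Egs-\la\Phi(V_\rw)-\la^2\Delta,
\]
and let $Y:=R\chi_2$. To handle the unbounded factor $\Phi(V)$, we extract $\vartheta$ from
$\chi_2$, move it next to $\Phi(V)$ by Lemma \ref{lem:calc}(2), and use
$\la\Phi(V)\vartheta\in\caO(\la)$. Thus $Y\in\caO(\la)$, and we may insert \eqref{Uexp}. In
the terms of first and second order, $\Xi$ can be replaced by $\Xi_0$, because
$L/2+2\Lambda\le L$. By \eqref{first} and Lemma \ref{lem:gs}(1),
\[
Y=\la\Phi(\tilde VP)\chi_2+Y_2+\caO(\la^3),
\]
\[
Y_2:=\Big(\tfrac{\la^2}2[\Phi(V+\tilde V),\Xi_0]+\la^2\big(K_2-E_2+[K,G]-\Delta\big)
+[H_0,X-X^*]\Big)\chi_2\in\caO(\la^2).
\]
Put the three terms of $Y$ in normal form. The first one does not contribute to $Y^{11}$.
The second one contributes no word of length $0$ to $Y^{11}$. Indeed, such a word has
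$M=QMQ$; the explicit terms of this type cancel by \eqref{second}, and the words coming
from $X$ or $X^*$ have $M=MP$ or $M=PM$. Hence the words of length $n$ in $Y^{11}$ have
total cost at most
\begin{equation}\label{costs}
C\la^3\quad(n=0),\qquad C\la^2\quad(n=1),\qquad(C\la)^n\quad(n\ge2).
\end{equation}
The operator $R(r)$ is symmetric, and by \eqref{exact} it annihilates $\Psi_0$ for
$r\le r_0$. So Lemma \ref{lem:van} applies to $Y$, and $R(0)=Y^{11}(0)$ on
$\Ran1(\Hf\le L/4)$.

\emph{Step 4: factorization.} Consider a word of $Y^{11}$ of length $n$ and cost $\gamma$,
at $r=0$. If it contains an annihilation operator, we move the last one to the right end by
\eqref{pull}, where it becomes an element of $\caD$ times a number not exceeding the cost of
its letter. If it contains none, then $M=\la^{-1}M(\la Q)$. We proceed in the same way on
the left, and bound the other letters by \eqref{letter}.

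If the word consists of $n\ge2$ creation operators, we first rewrite the last one as
$a^*(f)=w_1+w_2a(f)$, where
\[
w_1:=\|f\|^2a^*(f)\big(a^*(f)a(f)+\|f\|^2\big)^{-1},\qquad
w_2:=a^*(f)\big(a^*(f)a(f)+\|f\|^2\big)^{-1}a^*(f).
\]
Here $\|w_1\|\le\|f\|$ and $\|w_2\|\le1$, so this letter produces no factor $\sqrt L$. Words
consisting of annihilation operators are treated by taking adjoints.

In all cases the word becomes a sum of at most two operators $D^*wD'$, with $\|w\|$ at most
\[
C\gamma\la^{-2}\quad(n=0),\qquad C\gamma\la^{-1}\quad(n=1),\qquad
C\gamma\la^{-1}L^{(n-2)/2}\quad(n\ge2).
\]
By \eqref{costs}, the sum over all words is at most
$C\la+C\la\sum_{n\ge2}(C\la\sqrt L)^{n-2}\le C\la$.
\end{proof}

\subsection{Smoothness for the rotating wave Hamiltonian}

Under {\bf A3}, we call every $\eta>0$ \emph{admissible}. If {\bf A3} is not assumed, only
$\eta=\la^2$ is admissible. Constants do not depend on $\eta$.

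\begin{lemma}\label{lem:smooth}
Let $E\ge1$, let $\la^2E$ be small and let $\eta$ be admissible. For $D,D'\in\caD$,
$\varphi\in\Ran\Pi_E$ and $\Im z=\eta$,
\begin{align}
\int_0^\infty\e^{-2\eta t}\|D\e^{-\i tA}\varphi\|^2\d t&\le CE\|\varphi\|^2,\label{sm1}\\
\|D(A-z)^{-1}D'^*\Pi_E\|&\le CE.\label{sm2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_2$ be the norm of $L^2([0,1/\eta],\caH)$. Consider a solution of
\[
\i\partial_t\varphi(t)=A\varphi(t)+D'^*b(t),\qquad\varphi(0),\,b(t)\in\Ran\Pi_E.
\]
It stays in $\Ran\Pi_{E+2\Lambda}$, where $A$ is bounded. We will show that
\begin{equation}\label{inhom}
\sup_{D\in\caD}\|D\varphi\|_2\le C\Theta,\qquad\Theta:=\sqrt E\,\|\varphi(0)\|+E\|b\|_2.
\end{equation}
The argument is run twice, first with $b=0$. In the second run we may use the dual form of
the result of the first one:
\begin{equation}\label{dual}
\Big\|\int_0^t\e^{\i sA}D'^*b'(s)\d s\Big\|\le C\sqrt E\,\|b'\|_2,\qquad
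b'(s)\in\Ran\Pi_E,\quad t\le1/\eta.
\end{equation}
In both runs, therefore, $\sup_t\|\varphi(t)\|\le C\Theta$. Put $q:=\la\|Q\varphi\|_2$.

\emph{The field.} Using an orthonormal system in $\frh$, write $V_\rw$ as a finite sum
$\sum_j\nu_j\otimes|h_j\rangle$. Here the matrices $\nu_j=\nu_jQ$ satisfy
$[K,\nu_j]=-\om_j\nu_j$ with $\om_j\in\caF$, $\sum_j\nu_j^*\nu_j=\nu^*\nu$, and
\[
\langle h_i|\e^{-\i sx}h_j\rangle=\delta_{ij}\e^{-\i s\om_j}\rho(s),\qquad
\rho(s):=\int h(2y/d)^2\e^{-\i sy}\d y.
\]
The function $\rho$ is an even Schwartz function and $\int_0^\infty\rho=\pi$.

Let $\|f\|_*\le1$ and $f_s:=\e^{\i sx}f$. Differentiating
$\e^{-\i(t-s)A}a(f_{t-s})\varphi(s)$ in $s$, we get
\begin{align}
a(f)\varphi(t)&=-\i\la\sum_j\int_0^t\langle f|\e^{-\i sx}h_j\rangle\,
\e^{-\i sA}\nu_j\varphi(t-s)\d s+\xi_f(t),\label{Duh}\\
\xi_f(t)&:=\e^{-\i tA}a(f_t)\varphi(0)-\i\int_0^t\e^{-\i(t-s)A}a(f_{t-s})D'^*b(s)\d s.
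\nonumber
\end{align}
We claim that $\|\xi_f\|_2\le C\Theta$. For the first term this is Lemma \ref{lem:ff}(2). In
the second we commute $a(f_{t-s})$ with $D'^*$. The commutator is a scalar function of
$t-s$ with $L^1$ norm at most $2\pi$, and contributes $C\|b\|_2$. By \eqref{dual} and Lemma
\ref{lem:ff}(2), the squared norm of the rest is at most
\[
CE\iint\|a(f_{t-s})b(s)\|^2\d t\,\d s\le CE^2\|b\|_2^2.
\]
This proves the claim. Now \eqref{Duh} and Young's inequality give
\begin{equation}\label{field}
\|a(f)\varphi\|_2\le C(\Theta+q).
\end{equation}

\emph{The atom.} It remains to show that $q\le C\Theta$. If $\eta=\la^2$, this follows from
$q\le\sup_t\|\varphi(t)\|$. So assume {\bf A3}. We have
\[
[A,\nu_j]+\om_j\nu_j=\la^2[\Delta,\nu_j]Q
+\la\sum_i\big([\nu_i,\nu_j]\,a^*(h_i)Q+[\nu_i^*,\nu_j]\,a(h_i)\big).
\]
Hence, by \eqref{field}, the derivative of $\e^{\i t(A+\om_j)}\nu_j\varphi(t)$ has $L^2$ norm
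at most $C(\sqrt E\,q+\Theta)$. Extending $\varphi$ by zero to negative times, we obtain for
$s>0$
\[
\big\|\e^{-\i s(A+\om_j)}\nu_j\varphi(\cdot-s)-\nu_j\varphi\big\|_2
\le Cs(\sqrt E\,q+\Theta)+C\sqrt s\,\Theta.
\]
We insert this into \eqref{Duh} with $f=h_j$, and get
\begin{equation}\label{Markov}
\|a(h_j)\varphi+\i\pi\la\nu_j\varphi\|_2\le C(\Theta+\la\sqrt E\,q).
\end{equation}
The energy of the atom obeys
\[
\frac{\d}{\d t}\langle\varphi|K\varphi\rangle
=2\la\sum_j\om_j\Im\langle\nu_j\varphi|a(h_j)\varphi\rangle
+2\Im\langle KD'\varphi|b\rangle.
\]
We integrate this identity and use \eqref{FGR}, \eqref{Markov} and \eqref{field}:
\[
cq^2\le2\pi\la^2\sum_j\om_j\|\nu_j\varphi\|_2^2
\le C\big(\Theta^2+\Theta q+\la\sqrt E\,q^2\big).
\]
Since $\la^2E$ is small, $q\le C\Theta$. This proves \eqref{inhom}.

To obtain \eqref{sm1}, apply \eqref{inhom} with $b=0$ on consecutive intervals of length
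$1/\eta$. For \eqref{sm2}, let $b_0\in\Ran\Pi_E$ be a unit vector, and put
$\varphi_0:=-(A-z)^{-1}D'^*b_0$ and $m:=\sup_D\|D\varphi_0\|$. The imaginary part of
$\langle\varphi_0|(A-z)\varphi_0\rangle$ gives $\eta\|\varphi_0\|^2\le m$. Now apply
\eqref{inhom}, with $E+2\Lambda$ in place of $E$, to $\varphi(t)=\e^{-\i zt}\varphi_0$ and
$b(t)=\e^{-\i zt}b_0$. It yields $m\le C(\sqrt{Em}+E)$, so $m\le CE$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

We may assume that $\la E$ is small, since otherwise the bound is trivial. Put
$\Pi:=\Pi_{24E}$ and $\bar\Pi:=1-\Pi$. Take $U$ from Proposition \ref{prop:dress} with
$L:=200\Lambda E$, so that \eqref{factor} holds for $\varphi\in\Ran\Pi$. Let
$H':=U^*HU=A+R$. Both $A$ and $H'$ are bounded below by $\frac12H_0-1$, and $H_0\ge12E$ on
$\Ran\bar\Pi$. Hence for $s\in I:=[-1,E+1]$,
\begin{equation}\label{ell}
\bar\Pi(H'-s)\bar\Pi\ge\tfrac14H_0\bar\Pi,\qquad\bar\Pi(A-s)\bar\Pi\ge\tfrac14H_0\bar\Pi.
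\end{equation}

We first transfer \eqref{sm1} from $A$ to $H'$. Let $\psi\in\Ran1(H'\le E)$ be a unit vector
and let $\eta$ be admissible. For $z=s+\i\eta$ put $\xi(s):=(H'-z)^{-1}\psi$. The numbers
\[
m:=\sup_{D\in\caD}\|D\Pi\xi\|_{L^2(I)},\qquad\bar m:=\|H_0^{1/2}\bar\Pi\xi\|_{L^2(I)}
\]
are finite. Take the scalar product of $(H'-z)\xi=\psi$ with $\bar\Pi\xi$. Since
$\bar\Pi H'\Pi=\bar\Pi R\Pi$, \eqref{ell} and \eqref{factor} give
\[
\|H_0^{1/2}\bar\Pi\xi\|\le CE^{-1/2}+C\int\|w\|\,\|D'\Pi\xi\|\d\mu.
\]
Therefore
\begin{equation}\label{high}
\bar m\le C(1+\la m).
\end{equation}
For the other component of $\xi$ we use the adjoint of \eqref{factor} and
$\Pi D'^*=\Pi D'^*\Pi$:
\[
\Pi\xi=(A-z)^{-1}\Pi\psi-\int\Pi(A-z)^{-1}D'^*\Pi\,w^*D\xi\,\d\mu.
\]
Let $D''\in\caD$. By \eqref{ell}, $\|D''\bar\Pi(A-z)^{-1}D'^*\Pi\|\le C$ for $s\in I$. Together
with \eqref{sm2} this gives $\|D''\Pi(A-z)^{-1}D'^*\Pi\|\le CE$. By \eqref{sm1} and the
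Plancherel theorem, $\|D''(A-z)^{-1}\Pi\psi\|_{L^2(\bbR)}\le C\sqrt E$. Thus
\begin{equation}\label{low}
m\le C\sqrt E+C\la E(m+\bar m).
\end{equation}
As $\la E$ is small, \eqref{high} and \eqref{low} imply $m+\bar m\le C\sqrt E$. For $s\notin I$
we simply have $\|D\xi(s)\|\le C\sqrt E/\mathrm{dist}(s,[0,E])$. Using the Plancherel theorem
once more, we conclude that
\begin{equation}\label{sm3}
\int_0^\infty\e^{-2\eta t}\|D\e^{-\i tH'}\psi\|^2\d t\le CE,\qquad D\in\caD.
\end{equation}

Let $\varphi\in\Ran\Pi$ be a unit vector. By \eqref{factor},
\[
\frac{\d}{\d t}\langle\e^{-\i tH'}\psi|\e^{-\i tA}\varphi\rangle
=\i\int\langle D\e^{-\i tH'}\psi|w\,D'\e^{-\i tA}\varphi\rangle\d\mu.
\]
By \eqref{sm1}, \eqref{sm3} and the Schwarz inequality, the integral of the right-hand side over
any time interval of length at most $1/\eta$ is bounded by $C\la E$. Hence
\begin{equation}\label{twosided}
\|1(H'\le E)(\e^{-\i tH'}-\e^{-\i tA})\Pi\|\le C\la E,\qquad|t|\le1/\eta.
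\end{equation}

To remove the projection on the left, let $X:=1(H>E)1(H_0\le E/2)$. Then
\[
E\|X\|\le\|HX\|\le\|XH_0\|+\|(H-H_0)1(H_0\le E/2)\|\le\tfrac E2\|X\|+C\la\sqrt E,
\]
so $\|X\|\le C\la$. Since $\|U-1\|\le C\la\sqrt E$, it follows that
$\|1(H'>E)\Pi_{E/4}\|\le C\la\sqrt E$. Now $\e^{-\i tA}$ commutes with $\Pi_{E/4}$, and
$\|\e^{-\i tH'}-\e^{-\i tH}\|\le2\|U-1\|$. So \eqref{twosided} gives
\[
\|(\e^{-\i tH}-\e^{-\i tA})\Pi_{E/4}\|\le C\la E,\qquad|t|\le1/\eta.
\]
Under {\bf A3}, $\eta$ is arbitrary. Otherwise, we divide the time interval into pieces of
length at most $\la^{-2}$ and add the errors, using again that $\e^{-\i tA}$ commutes with
$\Pi_{E/4}$. Replacing $E$ by $4E$ ends the proof. \qed

\subsection{Proof of Theorem \ref{thm:Z}}\label{sec:pfZ}

Given $k$, define $\la$ by $\la^2k=d/2$. We may assume that $\la$ is small. The isometry
$j_\la$ identifies $\caZ$ with $\caH\otimes\Gs((\Ran j_\la)^\perp)$. For $\kappa\le d$, a change
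of variables gives
\begin{equation}\label{tensor}
Z_\ren+\la^2Z_{\kappa/\la^2}=A_\kappa\otimes1+1\otimes H^\perp,\qquad
Z_\ren=H_\ren\otimes1+1\otimes H^\perp_\ren.
\end{equation}
Here $H^\perp$ and $H_\ren^\perp\ge0$ are free field Hamiltonians that do not depend on
$\kappa$.

Let $\kappa\in[d/2,d]$. The operator $A_\kappa$ is itself of the form $H_\la$, with $v=v_\kappa$
and $K_2=\Delta$. It satisfies {\bf A2} uniformly in $\kappa$. Since $h$ is even and $h(0)=1$,
the formulas \eqref{nu} and \eqref{Delta} give back the same $\nu_\om$ and $\Delta$. Its ground
state energy is $0$, because its ground state is not orthogonal to $\Psi_0$ and
$A_\kappa\Psi_0=0$. So Proposition \ref{prop:comp} compares $A_\kappa$ with $A$. By
\eqref{tensor}, this means that
\[
\|(\e^{-\i tZ_{k'}}-\e^{-\i tZ_k})1(Z_\ren\le E)\|\le Ck^{-1/2}E(1+|t|),\qquad k\le k'\le2k,
\]
without the factor $1+|t|$ if \eqref{FGR} holds. Summing over dyadic scales, we see that
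$\e^{-\i tZ_k}$ converges in norm on each $\Ran1(Z_\ren\le E)$, locally uniformly in $t$. This
proves (1) and the first sentence of (2).

Assume \eqref{FGR}. By Cook's method, the limits
$W_A^\pm\varphi:=\lim_{t\to\pm\infty}\e^{\i tA}(u_0\otimes\e^{-\i t\Hf}\varphi)$ exist. They are
isometries intertwining $\d\Gamma(x_\ren)$ and $H_\ren$. We claim that
\begin{equation}\label{ACA}
\Ran\Pi_E\subset\Ran W_A^\pm\qquad\text{if $\la^2E$ is small.}
\end{equation}
Let $\psi\in\Ran\Pi_E$. By \eqref{sm1} with $\eta\to0$ and time translation, $Q\e^{-\i tA}\psi$
is square integrable on $\bbR$. It is Lipschitz in $t$, so it tends to zero as $|t|\to\infty$.
Moreover,
\[
\frac{\d}{\d t}\e^{\i t\Hf}P\e^{-\i tA}\psi=-\i\la\,\e^{\i t\Hf}Pa^*(V_\rw)\,Q\e^{-\i tA}\psi.
\]
By Lemma \ref{lem:ff}(2) and duality, the norm of the integral of this expression over an
interval is at most $C\la\sqrt E$ times the $L^2$ norm of $Q\e^{-\i tA}\psi$ on that interval.
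Hence $\e^{\i t\Hf}P\e^{-\i tA}\psi$ converges as $t\to\pm\infty$, and \eqref{ACA} follows.

By \eqref{tensor}, the M{\o}ller operators of $Z_k$ are $W_A^\pm\otimes1$. For fixed $E$ and
large $k$, they are thus unitary between the spectral subspaces $Z_\ren\le E$. On these
subspaces the groups converge in norm, uniformly in $t$. So $W^\pm$ exist there and are norm
limits of unitary operators. \qed

\subsection{Proof of Theorem \ref{thm:dyn}}

By \eqref{tensor}, $J_\la\e^{-\i tA}=\e^{-\i t(Z_\ren+\la^2Z_k)}J_\la$ with $k=d/(2\la^2)$, and
$J_\la\Pi_{2E}=1(Z_\ren\le2E)J_\la$. Since $1(H_0\le E)\le\Pi_{2E}$, it suffices to add the
bounds of Proposition \ref{prop:comp} and Theorem \ref{thm:Z}. \qed

\subsection{Proof of Theorem \ref{thm:scat}}\label{sec:scat}

We recall the standard facts behind \eqref{Moller}. Since $v$ has bounded support,
$\Dom H^n=\Dom H_0^n$ for all $n$. A creation polynomial $p_t$ is bounded relative to a power of
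$H_0$, uniformly in $t$. The derivative of $\e^{\i tH}p_t\e^{-\i tH}$ is
$\i\la\e^{\i tH}[a(V),p_t]\e^{-\i tH}$, and by Lemma \ref{lem:ff}(2) its norm on
$\Ran1(H\le E)$ is integrable. Thus
\begin{equation}\label{Cook}
\e^{\i tH}p_t\e^{-\i tH}1(H\le E)\quad\text{converges in norm as }t\to\pm\infty.
\end{equation}
By the Riemann-Lebesgue lemma, $\|p_t\xi\|\to\|p\Omega\|\,\|\xi\|$ for
$\xi\in\bigcap_n\Dom H_0^n$. So $W_\la^\pm$ exist and are isometric.

Taking $\xi=\Psi-\Psi_0$, we obtain
\begin{equation}\label{bare}
\lim_{t\to\pm\infty}\big\|W_\la^\pm\varphi-\e^{\i tH}(u_0\otimes\e^{-\i t\Hf}\varphi)\big\|
=\|\Psi-\Psi_0\|\,\|\varphi\|\le C\la\|\varphi\|,
\end{equation}
first for $\varphi=p\Omega$, and then by density for all $\varphi$. Hence the left-hand side of
\eqref{Wbound} is at most $\sup_t\delta_\la(E,t)+\|\Psi-\Psi_0\|$, which proves \eqref{Wbound}.

In the same way, Proposition \ref{prop:comp} gives
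$\|(W_\la^\pm-W_A^\pm)1(\Hf\le E)\|\le C\la E$. Let $\la E$ be small, and suppose that a unit
vector $\psi\in\Ran1(H\le E)$ is orthogonal to $\Ran W_\la^\pm$. We have
$\langle\psi|H_\ren\psi\rangle\le8E$, so $\|\Pi_{16E}\psi\|^2\ge\frac12$. By \eqref{ACA},
$\Pi_{16E}\psi=W_A^\pm\varphi$ with $\varphi\in\Ran1(\Hf\le32E)$ and $\|\varphi\|\le1$. Then
\[
\tfrac12\le\langle\psi|W_A^\pm\varphi\rangle
=\langle\psi|(W_A^\pm-W_\la^\pm)\varphi\rangle\le C\la E,
\]
a contradiction. Since $\Ran W_\la^\pm$ reduces $H$, this proves
$\Ran1(H\le c/\la)\subset\Ran W_\la^\pm$.

For \eqref{Sbound} we may assume $E\le c/\la$. Then $S_\la$ is unitary on $\Ran1(\Hf\le E)$, and
$W_\la^+S_\la=W_\la^-$ there. On this subspace we therefore have
\begin{equation}\label{SW}
W^+\big(\Gamma(j_\la)S_\la-S\Gamma(j_\la)\big)
=\big(W^+\Gamma(j_\la)-J_\la W_\la^+\big)S_\la+\big(J_\la W_\la^--W^-\Gamma(j_\la)\big),
\end{equation}
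and \eqref{Sbound} follows from \eqref{Wbound}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

We first find a process whose amplitude is of order $\la$ and which is absent from the Langevin
dynamics. Then we repeat it many times. We abbreviate $\Gamma:=\Gamma(j_\la)$.

\emph{Step 1: splitting of a photon.} Let $K$ have the eigenvalues $0,1,3$, with the eigenvectors
$u_0,u_1,u_2$. Let $\frh=\bbC^3$ with the basis $\epsilon_1,\epsilon_2,\epsilon_3$. Choose a real
$g\in C_{\rm c}^\infty((0,\infty))$ that is positive on $[\frac18,4]$, and put
\[
v(x):=g(x)\big(|u_0\rangle\langle u_1|\otimes|\epsilon_1\rangle
+|u_2\rangle\langle u_1|\otimes|\epsilon_2\rangle
+|u_0\rangle\langle u_2|\otimes|\epsilon_3\rangle\big).
\]
Then {\bf A1, A2, A3} hold, and $\Psi=\Psi_0$ for small $\la$.

The following states span an invariant subspace of $H_\la$: $u_1$ with no photon, $u_0$ with a
photon of type 1, $u_2$ with a photon of type 2, and $u_0$ with one photon each of types 2 and 3.
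On this subspace $H_\la$ is a Friedrichs Hamiltonian with the one-dimensional small space
$\bbC u_1$. Its reservoir Hamiltonian is $x\oplus(x\otimes1+1\otimes H_{\rm F})$, and its coupling
vector is $\la\big(g\oplus(g\otimes u_2)\big)$, where
\[
H_{\rm F}:=\begin{bmatrix}3&\la\langle g|\\ \la|g\rangle&x\end{bmatrix}
\quad\text{on }\bbC u_2\oplus L^2(\bbR_+).
\]
The spectral measure $\mu$ of $u_2$ for $H_{\rm F}$ has density at least $c\la^2$ on
$[\frac14,\frac34]$. So the spectral density $\rho:=g^2*\mu$ of $g\otimes u_2$ is at least
$c\la^2$ near $x=1$, and it is smooth uniformly in $\la$. Put
$\Sigma(z):=\int(g^2+\rho)(x)(z-x)^{-1}\d x$. By the usual formula for the Friedrichs model, the
compression of $S_\la$ to single photons of type 1 is the multiplication by
\[
s(x)=1-\frac{2\pi\i\la^2g(x)^2}{x-1-\la^2\Sigma(x+\i0)}.
\]
For $|x-1|\le\la^2$,
\[
1-|s(x)|^2=\frac{4\pi^2\la^4g(x)^2\rho(x)}{|x-1-\la^2\Sigma(x+\i0)|^2}\ge c\la^2.
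\]
On the other hand, the second term of $v$ does not contribute to \eqref{nu}. So
$\Gamma^*S\Gamma$ preserves the space of single photons of type 1, and
$\|(S_\la-\Gamma^*S\Gamma)1(\Hf\le2)\|\ge c\la$.

Put $\zeta(\varphi):=\langle S\Gamma\varphi|\Gamma S_\la\varphi\rangle$. On $\Ran1(\Hf\le2)$ the
operator $\Gamma^*S^*\Gamma S_\la-1$ has norm at least $c\la$, and its numerical radius is at
least half its norm. By density, there is a unit vector $p\Omega\in\Ran1(\Hf\le2)$, with $p$ a
creation polynomial, such that $\zeta_0:=\zeta(p\Omega)$ satisfies $|\zeta_0-1|\ge c\la$.

\emph{Step 2: repetition.} Let $p,p',q,q'$ be creation polynomials that give unit vectors in
$\Ran1(\Hf\le c/\la)$ when applied to $\Omega$. Suppose that
$\|S_\la p\Omega-q\Omega\|\le\varepsilon$ and $\|S_\la p'\Omega-q'\Omega\|\le\varepsilon$. We claim
the cluster property
\begin{equation}\label{cluster}
\limsup_{t\to\infty}\|S_\la p_tp'_{-t}\Omega-q_tq'_{-t}\Omega\|\le2\varepsilon.
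\end{equation}
Indeed, \eqref{Cook} gives, as $t\to\infty$,
\begin{align*}
W_\la^-p_tp'_{-t}\Omega&=p'_{-t}\,\e^{-\i tH}W_\la^+S_\la p\Omega+o(1),\\
W_\la^+q_tq'_{-t}\Omega&=q_t\,\e^{\i tH}W_\la^-S_\la^*q'\Omega+o(1).
\end{align*}
We have $p'_{-t}\e^{-\i tH}W_\la^+q\Omega=p'_{-t}q_t\Psi+o(1)$, since the limit \eqref{Moller} holds
also in the graph norms of the powers of $H$. By the Riemann-Lebesgue lemma and density, it follows
that $\|p'_{-t}\e^{-\i tH}W_\la^+\varphi\|\to\|\varphi\|$ for every $\varphi$ of bounded energy. So
the first vector above is within $\varepsilon+o(1)$ of $p'_{-t}q_t\Psi$. In the same way, the
second is within $\varepsilon+o(1)$ of $q_tp'_{-t}\Psi$, which is the same vector. This proves
\eqref{cluster}.

The same proof applies to the scattering operator of $Z_k$, for large $k$, on vectors with bounded
$Z_\ren$. By Theorem \ref{thm:Z}, the cluster property then holds for $S$. Combining the two
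cluster properties with the Riemann-Lebesgue lemma, and letting $\varepsilon\to0$, we obtain
\[
\lim_{t\to\infty}\zeta(p_tp'_{-t}\Omega)=\zeta(p\Omega)\,\zeta(p'\Omega),\qquad
\lim_{t\to\infty}\|p_tp'_{-t}\Omega\|=1.
\]
Let $n$ be the largest integer with $2n\le\min(E,c/\la)$. By induction, for each $m\le n$ the number
$\zeta_0^m$ is a limit of values of $\zeta$ on unit vectors in $\Ran1(\Hf\le2m)$. For a unit vector
$\varphi$ we have $|\zeta(\varphi)-1|\le\|(\Gamma S_\la-S\Gamma)\varphi\|$. Thus the left-hand side
of \eqref{Sbound} is at least $\max_{m\le n}|\zeta_0^m-1|$. Either this maximum exceeds $\frac12$, or
\[
|\zeta_0^n-1|=|\zeta_0-1|\,|1+\zeta_0+\dots+\zeta_0^{n-1}|\ge c\la n/2.
\]
In both cases it is at least $c\min(1,\la E)$. Finally, since $\Psi=\Psi_0$, \eqref{bare} and
\eqref{SW} show that for $E\le c/\la$ the left-hand side of \eqref{Sbound} is at most
$2\sup_t\delta_\la(E,t)$. As $\delta_\la(E,t)$ is nondecreasing in $E$, this ends the proof. \qed

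\begin{thebibliography}{BGGN}

\bibitem[AFL]{AFL} L.~Accardi, A.~Frigerio, Y.~G.~Lu: The weak coupling limit as a quantum
functional central limit, \emph{Comm. Math. Phys.} {\bf131}, 537--570 (1990).

\bibitem[Ar]{Ar} J.~Arponen: Variational principles and linked-cluster exp $S$ expansions for
static and dynamic many-body problems, \emph{Ann. Phys.} {\bf151}, 311--382 (1983).

\bibitem[BDH]{BDH} M.~Ballesteros, D.-A.~Deckert, F.~H\"anle: Relation between the resonance and
the scattering matrix in the massless spin-boson model, arXiv:1801.04843.

\bibitem[BFHL]{BFHL} D.~Burgarth, P.~Facchi, R.~Hillier, M.~Ligab\`o: Taming the rotating wave
approximation, arXiv:2301.02269.

\bibitem[BFP]{BFP} V.~Bach, J.~Fr\"ohlich, A.~Pizzo: Infrared-finite algorithms in QED: the
groundstate of an atom interacting with the quantized radiation field, \emph{Comm. Math. Phys.}
{\bf264}, 145--165 (2006).

\bibitem[BFS]{BFS} V.~Bach, J.~Fr\"ohlich, I.~M.~Sigal: Renormalization group analysis of spectral
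problems in quantum field theory, \emph{Adv. Math.} {\bf137}, 205--298 (1998).

\bibitem[BGGN]{BGGN} L.~Bouten, R.~Gohm, J.~Gough, H.~Nurdin: A Trotter-Kato theorem for quantum
Markov limits, arXiv:1409.2260.

\bibitem[BLP]{BLP} A.~Balmaseda, D.~Lonigro, J.~M.~P\'erez-Pardo: Rotating-wave approximation for
spin-boson models with structured fields, arXiv:2608.31090.

\bibitem[Da]{Da} E.~B.~Davies: Markovian master equations, \emph{Comm. Math. Phys.} {\bf39},
91--110 (1974).

\bibitem[DD1]{DD1} J.~Derezi\'nski, W.~De~Roeck: Extended weak coupling limit for Friedrichs
Hamiltonians, arXiv:math-ph/0604058.

\bibitem[DD2]{DD2} J.~Derezi\'nski, W.~De~Roeck: Extended weak coupling limit for Pauli-Fierz
operators, \emph{Comm. Math. Phys.} {\bf279}, 1--30 (2008).

\bibitem[DGK]{DGK} W.~De~Roeck, M.~Griesemer, A.~Kupiainen: Asymptotic completeness for the
massless spin-boson model, \emph{Adv. Math.} {\bf268}, 62--84 (2015).

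\bibitem[DJP]{DJP} J.~Derezi\'nski, V.~Jak\v si\'c, C.-A.~Pillet: Miniatures on open quantum
systems, arXiv:2601.20373.

\bibitem[DK]{DK} W.~De~Roeck, A.~Kupiainen: Approach to ground state and time-independent photon
bound for massless spin-boson models, \emph{Ann. Henri Poincar\'e} {\bf14}, 253--311 (2013).

\bibitem[Fa]{Fa} L.~D.~Faddeev: On the separation of self-action and scattering effects in
perturbation theory, \emph{Dokl. Akad. Nauk SSSR} {\bf152}, 573--576 (1963).

\bibitem[Fr]{Fr} K.~O.~Friedrichs: Perturbation of Spectra in Hilbert Space, Amer. Math. Soc.,
Providence (1965).

\bibitem[FS]{FS} J.~Faupin, I.~M.~Sigal: On Rayleigh scattering in non-relativistic quantum
electrodynamics, \emph{Comm. Math. Phys.} {\bf328}, 1199--1254 (2014).

\bibitem[GC]{GC} C.~W.~Gardiner, M.~J.~Collett: Input and output in damped quantum systems,
\emph{Phys. Rev. A} {\bf31}, 3761--3774 (1985).

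\bibitem[Go]{Go} J.~Gough: Quantum flows as Markovian limit of emission, absorption and scattering
interactions, \emph{Comm. Math. Phys.} {\bf254}, 489--512 (2005).

\bibitem[HP]{HP} R.~L.~Hudson, K.~R.~Parthasarathy: Quantum Ito's formula and stochastic
evolutions, \emph{Comm. Math. Phys.} {\bf93}, 301--323 (1984).

\bibitem[Ka]{Ka} T.~Kato: Wave operators and similarity for some non-selfadjoint operators,
\emph{Math. Ann.} {\bf162}, 258--279 (1966).

\bibitem[Me1]{Me1} M.~Merkli: Quantum Markovian master equations: resonance theory shows validity
for all time scales, arXiv:1908.01984.

\bibitem[Me2]{Me2} M.~Merkli: Correlation decay and Markovianity in open systems,
arXiv:2107.02515.

\bibitem[SCC]{SCC} T.~Shi, D.~E.~Chang, J.~I.~Cirac: Multi-photon scattering theory and generalized
master equations, arXiv:1507.08699.

\bibitem[VH]{VH} L.~Van Hove: Quantum-mechanical perturbations giving rise to a statistical
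transport equation, \emph{Physica} {\bf21}, 517--540 (1955).

\end{thebibliography}

\end{document}
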